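\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle#1|}
\newcommand{\Tr}{\mathrm{Tr}}
\begin{document}
\title{The Optimal Error of Quantum Teleportation\\ with an Accelerated Observer}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Teleportation of coherent states to a uniformly accelerated observer is optimized over all initial entangled states and all local operations with classical communication. The observer carries $M$ oscillators, which a quantum field damps for a proper time $\tau$. The standard protocol has an error linear in $\tau$. For Gaussian-distributed inputs and weak damping, we show that the optimal error is $e^{-L}$ with $L$ of order $(\tau_*/\tau)^{M/(M+1)}$, where $\tau_*$ is the time at which the Unruh noise destroys all entanglement. We determine $L$ within a factor $8$ for every $M$, and within about $2.1$ for $M=1$. The law is uniform in the acceleration, down to a crossover to inertial behavior. The main tool is a measurement that undoes, with arbitrarily small error, the action of an environment containing a bounded number of quanta. It also gives an achievable two-way error exponent for the thermal attenuator that grows as the inverse temperature, as the known upper bound does.
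\end{abstract}

\section{Introduction}

An observer with constant proper acceleration $a$ finds the Minkowski vacuum to be thermal, with temperature $a/2\pi$ \cite{Unruh}. The same holds for an observer hovering just outside a black hole \cite{Hawking}. Any quantum memory carried by such an observer is noisy, and it is natural to ask how much quantum information the noise must destroy.

Teleportation \cite{Bennett} to an accelerated partner was first considered in \cite{AM}, and was later treated with two-level detectors \cite{LM,HAA}. Shiokawa \cite{Shiokawa}, motivated by the final-state proposal for black holes \cite{HM}, solved a model of oscillators coupled to a field without perturbative approximations. He computed the fidelity of the Braunstein--Kimble protocol \cite{BK}, found that acceleration speeds up its decay, and suggested that encoding might recover the lost information. Lin, Chou and Hu \cite{LCH} included a common field and the travel time of the classical message. These works evaluate particular protocols. The optimum over Gaussian operations on a Gaussian resource was studied in \cite{MV}.

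Encoding against the same noise has been developed in quantum communication. Lattice codes of Gottesman--Kitaev--Preskill (GKP) type \cite{GKP,HP} perform well under loss \cite{NAJ,Zheng}. The closest work to ours is that of Zheng and Jiang \cite{ZJ}, who bound the error of these codes under thermal loss by a sum over the lattice. Their error exponent saturates as the temperature goes to zero. Rippchen, Lami, Adesso and Berta \cite{RLAB} bounded the error exponent attainable with two-way classical communication. Their upper bound grows as the inverse temperature, while their lower bound also saturates. The gap between the known bounds is therefore unbounded at low temperature. For an accelerated observer, this leaves open how the optimal error depends on the acceleration.

In this paper we find that dependence. Bob carries $M$ oscillators of frequency $\Omega$ and damping rate $\gamma$. The input is a coherent state drawn from a Gaussian distribution of mean occupation $N$. At weak coupling and small $\gamma\tau$, the best fidelity over all protocols obeys
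\begin{equation}
-\ln(1-F_{\rm opt})\asymp
\min\left\{\Big(\frac{\pi\Omega}{\gamma a\tau}\Big)^{\frac{M}{M+1}},\ (\gamma\tau)^{-M}\right\},
\label{law}
\end{equation}
provided $a\tau\ll\Omega/\gamma$. The implied constants depend only on $M$ and $N$. The precise statement is in Sec.~4.3.

The protocol starts from a GKP code but decodes it in a different way. If the environment contains at most $K$ quanta, we show that the information leaked to it is that of a weak classical measurement of the encoded state. Bob can reproduce the outcome of this measurement and report it to Alice. They then share a known pure state, which they convert to a maximally entangled one. Only the thermal probability of more than $K$ quanta remains as an error, and a converse shows that a term of this kind is unavoidable.

In Sec.~2, we reduce the model to a thermal attenuator and define the optimal fidelity. In Sec.~3, we calculate the state of the environment for encoded oscillators and recover pure entanglement. In Sec.~4, we bound the teleportation fidelity from both sides and study the limits of short time and of many oscillators. We use units with $\hbar=c=k_B=1$, which frees the letter $c$ for other use.

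\section{General formulation}

We use the oscillator model of \cite{Shiokawa}. Each of Bob's $M$ oscillators couples linearly to its own massless scalar field. The fields start in the Minkowski vacuum, uncorrelated with the oscillators. After a proper time $\tau$, the quadratures of an oscillator are $\mathcal C(\tau)$ times their initial values, plus Gaussian noise with covariance matrix $\Sigma(\tau)$. Here $\det\mathcal C=e^{-2\gamma\tau}$. The acceleration enters only through a factor $\coth(\pi\omega/a)$ in the spectral integral for $\Sigma$.

A one-mode Gaussian channel with $0<\det\mathcal C<1$ is a thermal attenuator, up to Gaussian unitaries before and after it \cite{Holevo}. Absorbing these unitaries into the protocol, we write for each oscillator
\begin{equation}
\hat b_{\rm out}=\sqrt\eta\,\hat b+\sqrt\epsilon\,\hat e,\qquad
\hat f=\sqrt\epsilon\,\hat b-\sqrt\eta\,\hat e .
\label{bs}
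\end{equation}
The mode $\hat f$ is lost, and the mode $\hat e$ is thermal with mean occupation $n$. The parameters are
\begin{equation}
\eta=\det\mathcal C,\quad \epsilon=1-\eta,\quad
n+\tfrac12=\frac{\sqrt{\det\Sigma}}{\epsilon},\quad
\beta=\ln\Big(1+\frac1n\Big),\quad c=\sqrt{\frac\eta\epsilon}.
\end{equation}
All our bounds are derived in terms of $\eta$ and $\beta$, so they hold at finite coupling. In the weak coupling limit, $\gamma/\Omega\to0$ at fixed $\gamma\tau$, one has $\beta=2\pi\Omega/a$ \cite{Shiokawa,LCH}. Formulas written in terms of $a$ refer to this limit.

When $e^{-\beta}=\eta$, the channel is a heterodyne measurement followed by the preparation of a coherent state, so it breaks entanglement. At weak coupling this happens at
\begin{equation}
\tau_*=\frac{\pi\Omega}{\gamma a}.
\end{equation}
For small $\gamma\tau$ we have $\beta/\epsilon\simeq\tau_*/\tau$.

The task is as follows. At $\tau=0$, Alice's system and Bob's $M$ oscillators are in a state of their choice. Bob has no other quantum system correlated with them, and he does not act on his oscillators during the acceleration. At time $\tau$ the coupling ends and Bob stops accelerating, so that messages can be exchanged. Chris then hands Alice a coherent state $\ket\alpha$, drawn with density $e^{-|\alpha|^2/N}/\pi N$, where $0<N<\infty$. Alice and Bob apply any local operations and classical communication (LOCC), and Bob outputs one mode.

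The fidelity is the average overlap of this output with $\ket\alpha$. Its supremum over initial states and LOCC protocols is $F_{\rm opt}$. We put
\begin{equation}
L=-\ln(1-F_{\rm opt}),\qquad q=e^{-\sigma}=\frac N{N+1}.
\end{equation}

Our upper bound on $F_{\rm opt}$ allows Alice any noiseless system. Our protocol only needs her to hold $M$ oscillators with parameters $\eta_A\ge\eta$ and $\beta_A\ge\beta$. This includes an inertial Alice with the same coupling and the same proper time, as in \cite{Shiokawa}. In that case the Braunstein--Kimble protocol, with infinite squeezing and aligned phases, has fidelity $[1+\epsilon(n_A+n+1)]^{-1}$. Its error is linear in $\gamma\tau$.

Let $\hat n$ be the total number of quanta in the $M$ modes $\hat e$. Their state is $\vartheta_\beta=(1-e^{-\beta})^Me^{-\beta\hat n}$. Let $P_K$ project onto $\hat n\le K$. Its rank is $\Gamma_K=\binom{K+M}{M}$, and we write $p_K=1-\Tr P_K\vartheta_\beta$. Markov's inequality for $e^{s\hat n}$ gives, with $s=(1-\xi)\beta$ and with the optimal $s$ respectively,
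\begin{equation}
p_K\le\xi^{-M}e^{-(1-\xi)\beta K}\quad(0<\xi<1),\qquad
p_K\le e^{-MI_n(K/M)}\quad(K>nM),
\label{tail}
\end{equation}
where
\begin{equation}
I_n(\kappa)=\kappa\beta+\ln(n+1)+\kappa\ln\kappa-(\kappa+1)\ln(\kappa+1).
\end{equation}

\section{Entanglement of encoded accelerated oscillators}

In this section the modes $\hat e$ are in a known state $\omega$ supported on the range of $P_K$. We purify it as
\[
\ket\varphi=\sum_k\ket k\otimes S\ket k,\qquad \Tr S^\dagger S=1,
\]
where $k$ runs over the $\Gamma_K$ Fock states with at most $K$ quanta. The word environment will mean the lost modes $\hat f$ together with the purifying system.

\subsection{State of the environment}

Let $D(\zeta)=\exp(\zeta\cdot\hat b^\dagger-\bar\zeta\cdot\hat b)$ for $\zeta\in\mathbb C^M$. For an integer $d\ge1$, a number $y>0$ and a real symmetric matrix $B$, define the lattice
\begin{equation}
\mathcal L=\Big\{\sqrt\pi\,\big[ym+iy^{-1}(l+Bm)\big]:\
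m\in\mathbb Z^M,\ l\in\mathbb Z^{M-1}\times d^{-1}\mathbb Z\Big\}.
\label{lattice}
\end{equation}
It is the lattice of logical displacements of a GKP code of dimension $d$. For $y=1$ and $B=0$, the ideal codeword $\ket{\bar j}$ is the sum of the position eigenstates at the points $\sqrt{2\pi}\,m$ with $m_M\equiv j \pmod d$. A Gaussian unitary gives the code for other $y$ and $B$. With a suitable normalization, Poisson summation yields
\begin{equation}
\bra{\bar i}D(\zeta)\ket{\bar j}=\sum_{\lambda\in\mathcal L}(X_\lambda)_{ij}\,\delta^{2M}(\zeta-\lambda).
\label{comb}
\end{equation}
The $X_\lambda$ are $d\times d$ unitary matrices, with $X_0=1$ and $X_{-\lambda}=X_\lambda^\dagger$.

Take a smooth function $g$ of unit $L^2$ norm, supported in a ball around the origin whose diameter is less than the shortest lattice vector. We encode with
\begin{equation}
V\ket j=\int d^{2M}u\ g(u)\,D(u)\ket{\bar j}.
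\end{equation}
This is the inverse Zak transform \cite{Zak} of $g\otimes\ket j$. By (\ref{comb}) it is an isometry, and its codewords have finite energy.

Next we replace the actual input $V\ket j\ket\varphi$ of the beam splitters (\ref{bs}) by a nearby one for which the calculation closes. Put
\begin{equation}
T(u)=D(u)\otimes D_e(-cu),\qquad
W\ket j=\int d^{2M}u\ g(u)\,T(u)\ket{\bar j}\ket\varphi .
\end{equation}
By (\ref{comb}), $W$ is also an isometry, and
\begin{equation}
\|W-V\otimes\ket\varphi\|\le\nu\equiv\sup_{u\in\,{\rm supp}\,g}\|(D_e(-cu)-1)\ket\varphi\| .
\label{nu}
\end{equation}
The number $\nu$ tends to zero as the support of $g$ shrinks.

The reason for this choice is that, by (\ref{bs}), $T(u)=D_f(u/\sqrt\epsilon)$ is a displacement of the lost modes alone. The state of the environment is therefore fixed by the expectation values of $T(\zeta)\otimes O$, where $O$ acts on the purifying system. Write $T(-u')T(\zeta)T(u)=e^{i\chi}\,T(\zeta+u-u')$, with $\chi$ a real function of $u,u',\zeta$. Then (\ref{comb}) gives
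\begin{align}
\bra iW^\dagger\big(T(\zeta)\otimes O\big)W\ket j
&=\sum_\lambda(X_\lambda)_{ij}\,J_\lambda(\zeta)\,\bra\varphi D_e(-c\lambda)\otimes O\ket\varphi,
\label{char}\\
J_\lambda(\zeta)&=\int d^{2M}u\,d^{2M}u'\ \overline{g(u')}\,g(u)\,e^{i\chi}\,\delta^{2M}(\zeta+u-u'-\lambda).\nonumber
\end{align}

On the Hilbert space of the modes $\hat f$, we have $\Tr\,T(v)=(\pi\epsilon)^M\delta^{2M}(v)$. Hence the Hilbert--Schmidt operator $G=(\pi\epsilon)^{-M/2}\int d^{2M}u\,g(u)T(u)$ satisfies
\begin{equation}
J_\lambda(\zeta)=\Tr\big[T(\zeta)\,G\,T(-\lambda)\,G^\dagger\big].
\end{equation}
The last factor in (\ref{char}) equals $\Tr[O\,SY_\lambda S^\dagger]$, where $Y_\lambda$ is the transpose of $P_KD_e(-c\lambda)P_K$. Put $H=G\otimes S$ and $Z_\lambda=T(-\lambda)\otimes Y_\lambda$. A logical state $\rho$ then leaves the environment in the state
\begin{equation}
\rho_{\rm env}=H\Big[1+\sum_{\lambda\ne0}\Tr(\rho X_\lambda)\,Z_\lambda\Big]H^\dagger .
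\label{env}
\end{equation}
Related lattice sums appear in \cite{Zheng,ZJ}. What we need is the factorized form (\ref{env}), in which the bracket can be controlled in operator norm.

We have $Z_{-\lambda}=Z_\lambda^\dagger$ and $\Tr HH^\dagger=1$. The support of $g$ makes $J_\lambda(0)=0$ for $\lambda\neq0$, so $\Tr HZ_\lambda H^\dagger=0$ for these $\lambda$. The size of the leaked term is measured by
\begin{equation}
\Delta=\sum_{\lambda\ne0}\|Z_\lambda\|=\sum_{\lambda\neq0}\|P_KD_e(c\lambda)P_K\| .
\end{equation}
This sum is finite by (\ref{norm}) below, so (\ref{env}) converges in trace norm.

\subsection{Recovery of pure entanglement}

Suppose $\Delta<1/2$. For $\lambda\ne0$ and $s\in\{1,i,-1,-i\}$, define
\begin{equation}
E_{\lambda s}=\frac{\|Z_\lambda\|}{4\Delta}\big[1+2\Delta\,{\rm Re}(sX_\lambda)\big],\qquad
\varrho_{\lambda s}=H\Big[1+\frac{{\rm Re}(\bar sZ_\lambda)}{\|Z_\lambda\|}\Big]H^\dagger,
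\label{povm}
\end{equation}
where ${\rm Re}\,A=(A+A^\dagger)/2$. The $E_{\lambda s}$ are positive and sum to the identity. The $\varrho_{\lambda s}$ are density operators. The averages of $s$ and $s^2$ over the four phases vanish, and so
\begin{equation}
\sum_{\lambda,s}\Tr(\rho E_{\lambda s})\,\varrho_{\lambda s}
=H\Big[1+\frac12\sum_{\lambda\ne0}\big(\Tr(\rho X_\lambda)Z_\lambda+{\rm h.c.}\big)\Big]H^\dagger=\rho_{\rm env}.
\end{equation}
Thus the environment receives nothing more than a state prepared from the outcome $z=(\lambda,s)$ of a measurement on the logical system.

Bob can obtain that outcome himself. This is the mechanism by which separability from the environment leads to pure entanglement with the third party \cite{KW}. Let $\ket{\varrho_z}$ purify $\varrho_z$, and consider the isometry
\begin{equation}
W'=\sum_z\sqrt{E_z}\otimes\ket z\otimes\ket{\varrho_z}.
\end{equation}
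For every input, $W'$ and $W$ leave the environment in the same state. By the uniqueness of Stinespring dilations, a partial isometry on Bob's output modes takes $W$ to $W'$. Bob applies it and reads $z$. On outcome $z$, the encoding, the noise and his operation together act on the logical system as
\begin{equation}
\rho\longmapsto\sqrt{E_z}\,\rho\,\sqrt{E_z}.
\end{equation}
There is a single Kraus operator for each outcome, and no outcome is discarded.

Now let Alice and Bob start from $(V\otimes V)\ket{\Phi_d}$, where $\ket{\Phi_d}$ is maximally entangled of rank $d$. Each applies the operation above, and Bob sends his outcome $z$ to Alice, whose outcome is $z'$. They hold the known pure state $(\sqrt{E_{z'}}\otimes\sqrt{E_z})\ket{\Phi_d}$, up to normalization.

Suppose that $\Delta\le\delta<1/2$ on both sides. By (\ref{povm}), the ratio of any two eigenvalues of $E_z$ is at most $(1+2\delta)/(1-2\delta)$, and likewise for $E_{z'}$. The largest squared Schmidt coefficient of the normalized state is therefore at most $d^{-1}(1+2\delta)^2/(1-2\delta)^2$. A pure state whose squared Schmidt coefficients are all at most $1/d'$ can be converted with certainty into $\ket{\Phi_{d'}}$, by a measurement of Alice and a message to Bob \cite{Nielsen}. They thus obtain $\ket{\Phi_{d'}}$ with
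\begin{equation}
d'=\Big\lfloor d\,\Big(\frac{1-2\delta}{1+2\delta}\Big)^2\Big\rfloor .
\label{dprime}
\end{equation}
The only error comes from replacing $V\otimes\ket\varphi$ by $W$ on each side. By (\ref{nu}), it can be made arbitrarily small at fixed $d$, $K$ and $\mathcal L$.

\subsection{Choice of the lattice}

It remains to make $\Delta$ small. By a passive rotation of the modes, which preserves $P_K$, we may assume that $D_e(\zeta)$ translates $\hat x=(\hat e_1+\hat e_1^\dagger)/\sqrt2$ by $\sqrt2|\zeta|$. The operator $\hat e_1$ preserves the range of $P_K$ and has norm $\sqrt K$ there. Normal ordering gives, for $t\ge0$,
\[
\|e^{\pm t\hat x}P_K\|^2=e^{t^2}\,\|e^{\pm\sqrt2\,t\hat e_1}P_K\|^2\le e^{t^2+2\sqrt{2K}\,t}.
\]
We also have $D_e(\zeta)=e^{-\sqrt2\,t|\zeta|}\,e^{t\hat x}D_e(\zeta)e^{-t\hat x}$. Together these give $\|P_KD_e(\zeta)P_K\|\le\exp(t^2+2\sqrt{2K}\,t-\sqrt2\,t|\zeta|)$. Optimizing over $t$,
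\begin{equation}
\|P_KD_e(\zeta)P_K\|\le\exp\Big[-\tfrac12\big(|\zeta|-2\sqrt K\big)_+^2\Big],
\label{norm}
\end{equation}
where $x_+=\max(x,0)$.

Put $R=2\sqrt K+\sqrt{2\ln(1/\delta)}$ and $w(\zeta)=\exp[-(|\zeta|-R)_+^2/2]$. Suppose that
\begin{equation}
\sum_{\lambda\ne0}w(c\lambda)<1 .
\label{wsum}
\end{equation}
Every term is then less than one, so $c|\lambda|>R$ for all $\lambda\ne0$. At such points the right side of (\ref{norm}) is at most $\delta\,w$, and hence $\Delta<\delta$. Since $w$ is radially nonincreasing, the same lattice serves for Alice, whose value of $c$ is at least Bob's.

We find such a lattice by the averaging argument of Buser and Sarnak \cite{BS}, which was applied to GKP codes in \cite{HP}. Choose the independent entries of $B$ uniformly in $[0,1]$. For $m\ne0$, the map $B\mapsto Bm$ is a surjective homomorphism of tori, so $Bm$ is uniform modulo $\mathbb Z^M$. The average of the sum in (\ref{wsum}) is therefore
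\[
d\,y^M\sum_{m\ne0}\int d^Mp\ w\big(c\sqrt\pi\,(ym+ip)\big)+\sum_{l\ne0}w\big(ic\sqrt\pi\,l/y\big).
\]
As $y\to0$, the second term vanishes. The first is a Riemann sum that tends to $d\,(\pi c^2)^{-M}\int w$.

To bound the integral, let $Y\ge0$ be a random variable with ${\rm Prob}(Y>r)=e^{-r^2/2}$. Its moments are $\langle Y^{2M}\rangle=2^MM!$, and $w(\zeta)={\rm Prob}(R+Y>|\zeta|)$. A ball of radius $r$ in $\mathbb C^M$ has volume $\pi^Mr^{2M}/M!$. Minkowski's inequality then gives
\[
\pi^{-M}\int w=\frac{\langle(R+Y)^{2M}\rangle}{M!}\le\Big(\sqrt2+\frac R{(M!)^{1/2M}}\Big)^{2M}.
\]
Thus some lattice (\ref{lattice}) satisfies (\ref{wsum}) whenever
\begin{equation}
d<c^{2M}\left(\sqrt2+\frac{2\sqrt K+\sqrt{2\ln(1/\delta)}}{(M!)^{1/2M}}\right)^{-2M}.
\label{dcond}
\end{equation}

We have shown the following. \emph{Let $0<\delta<1/2$ and let (\ref{dcond}) hold. If the environments of Alice and Bob are in known states with at most $K$ quanta each, they can produce a maximally entangled state of rank (\ref{dprime}) deterministically, with arbitrarily small error.}

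\section{Optimal teleportation to an accelerated observer}

\subsection{Fidelity of the encoded protocol}

We return to the thermal environment. It is a mixture $\vartheta_\beta=(1-p_K)\omega+p_K\omega'$, where $\omega$ is supported on the range of $P_K$. The same holds for Alice, with a weight no larger than $p_K$. They run the procedure of Sec.~3 designed for the truncated states. Apart from the arbitrarily small error (\ref{nu}), the result is a mixture that contains $\ket{\Phi_{d'}}$ with weight at least $1-2p_K$.

Alice measures the projector $\Pi$ onto the lowest $d'$ Fock levels of Chris's mode. If the outcome is positive, she teleports this $d'$-level system \cite{Bennett}. With a perfect resource, the fidelity is at least $\bra\alpha\Pi\ket\alpha^2\ge1-2\bra\alpha(1-\Pi)\ket\alpha$. The average input is thermal, so the average of $\bra\alpha(1-\Pi)\ket\alpha$ is $e^{-\sigma d'}$. Hence
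\begin{equation}
1-F_{\rm opt}\le2p_K+2e^{-\sigma d'}
\label{ach}
\end{equation}
for every $K$, $d$ and $0<\delta<1/2$ satisfying (\ref{dcond}), with $d'$ given by (\ref{dprime}). More generally, (\ref{ach}) holds for any lattice with $\Delta\le\delta$ on both sides.

We can now compare with decoding by Bob alone. Consider a one-mode code, and let $v$ be the minimum of $c^2|\lambda|^2$ over nonzero lattice vectors. For large $v$, the error bound of \cite{ZJ} (their Eq.~(17)) behaves as $\exp[-v\tanh(\beta/4)]$ to leading exponential order. By (\ref{norm}) we may take $K\simeq v/4$, so that $p_K\simeq\exp(-v\beta/4)$ to the same order. The two exponents agree at high temperature. Ours is larger by the factor $(\beta/4)/\tanh(\beta/4)$, which diverges as the acceleration goes to zero.

\subsection{Information loss in every protocol}

Fix any initial state and any LOCC protocol. They define a channel $\mathcal T$ from Chris's mode to Bob's output. Let $t$ be its average infidelity on the coherent states, and let $F_d$ be its entanglement fidelity on the lowest $d$ Fock levels. We first show that small $t$ forces $F_d$ to be close to one.

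Let $U$ be a Stinespring isometry of $\mathcal T$. Introduce a reference mode $\hat r$ and the state
\[
\ket\Psi=\sum_j\sqrt{\pi_j}\,\ket j_r\,U\ket j,\qquad \pi_j=(1-q)q^j .
\]
A heterodyne measurement of $\hat r$ prepares our ensemble of coherent states at the input, as in the benchmark tests of \cite{BC}. Writing $\hat o$ for the output mode, we have $1-t=\bra\Psi Q\ket\Psi$, where
\begin{equation}
Q=\int\frac{d^2\zeta}\pi\,\ket{\bar\zeta}\bra{\bar\zeta}\otimes\ket{\sqrt q\,\zeta}\bra{\sqrt q\,\zeta}
=q^{\hat h^\dagger\hat h},\qquad
\hat h=\frac{\hat o-\sqrt q\,\hat r^\dagger}{\sqrt{1-q}} .
\end{equation}
To see the second equality, write the projector on $\hat o$ as a normally ordered exponential. The integral orders $\hat r$ antinormally, and the result is $:\!e^{-(1-q)\hat h^\dagger\hat h}\!:$ in the normal order of $\hat h$.

Let $\ket{\Psi_0}$ be the projection of $\ket\Psi$ onto the kernel of $\hat h$. The other eigenvalues of $Q$ are at most $q$, so $\|\Psi-\Psi_0\|^2\le t/(1-q)$. The Fock components of the equation $\hat h\ket{\Psi_0}=0$ read
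\[
\langle j+1,j+1|\Psi_0\rangle=\sqrt q\,\langle j,j|\Psi_0\rangle,\qquad \langle0,j+1|\Psi_0\rangle=0,
\]
where the first label refers to $\hat r$. There is therefore a vector $\ket\psi$ in the Stinespring space with $\langle j,j|\Psi_0\rangle=\sqrt{\pi_j}\ket\psi$ and ${}_r\langle0|\Psi_0\rangle=\sqrt{\pi_0}\ket0\ket\psi$.

Put $\mu^2=t/[(1-q)\pi_{d-1}]$. Comparing these components with those of $\ket\Psi$, we find
\[
\|\bra jU\ket j-\ket\psi\|\le\mu\quad(j<d),\qquad \|U\ket0-\ket0\ket\psi\|\le\mu .
\]
The second inequality gives $\|\psi\|\ge1-\mu$. The first then gives
\begin{equation}
\sqrt{F_d}=\Big\|\frac1d\sum_{j<d}\bra jU\ket j\Big\|\ge1-2\mu,\qquad
\mu^2=(N+1)^2e^{\sigma(d-1)}\,t .
\label{rigid}
\end{equation}
This holds for every channel $\mathcal T$.

Now keep the protocol fixed and vary the state $\omega$ of Bob's modes $\hat e$. The resulting quantities $t(\omega)$ and $F_d(\omega)$ are nonnegative and linear in $\omega$. We compare the actual environment with an entanglement-breaking one, following the hypothesis-testing converses of \cite{WTB,RLAB}.

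For $\omega=\epsilon^M\eta^{\hat n}$, Bob's channel breaks entanglement. The reference of Chris's input is then separable from Bob's output, and $F_d\le1/d$. The state $\omega_K=P_K/\Gamma_K$ satisfies
\begin{equation}
\epsilon^M\eta^{\hat n}\ge\Gamma_K\,\epsilon^M\eta^K\,\omega_K,\qquad
\vartheta_\beta\ge\Gamma_K(1-e^{-\beta})^Me^{-\beta K}\,\omega_K .
\label{dom}
\end{equation}
Suppose that
\begin{equation}
d\,\Gamma_K\,\epsilon^M\eta^K\ge h>1 .
\label{hcond}
\end{equation}
The first inequality in (\ref{dom}) gives $F_d(\omega_K)\le1/h$. Equation (\ref{rigid}) turns this into a lower bound on $t(\omega_K)$. The second inequality in (\ref{dom}) transfers that bound to the actual environment. The protocol was arbitrary, so
\begin{equation}
1-F_{\rm opt}\ge\frac{(1-h^{-1/2})^2}{4(N+1)^2}\ \Gamma_K(1-e^{-\beta})^M\,e^{-\beta K-\sigma(d-1)}
\label{conv}
\end{equation}
for all $K$ and $d$ satisfying (\ref{hcond}). For $\beta=\infty$ we take $K=0$ and $e^{-\beta K}=1$.

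\subsection{Short times}

Fix $M$ and $N$. We consider any limit in which $\epsilon\to0$ and $\beta/\epsilon\to\infty$. At weak coupling this means $\gamma\tau\ll1$ and $\tau\ll\tau_*$. The temperature may vary along the limit. Define
\begin{equation}
L_0=\Big[\sigma\,M!\,\Big(\frac\beta\epsilon\Big)^M\Big]^{\frac1{M+1}} .
\end{equation}

First suppose that $\beta\epsilon^M\to0$. For a constant $k>0$, take $K=\lceil kL_0/\beta\rceil$. Then $L_0\to\infty$, $K\to\infty$ and $\epsilon K\to0$. It follows that
\begin{equation}
\eta^K\to1,\qquad \beta K\sim kL_0,\qquad
\Gamma_K\epsilon^M\sim\frac{(\epsilon K)^M}{M!}\sim\frac{k^M\sigma}{L_0}.
\label{scal}
\end{equation}

For the converse take $k=1$ and the smallest $d$ allowed by (\ref{hcond}), so that $\sigma d\sim hL_0$. The factor $\Gamma_K(1-e^{-\beta})^M$ tends to infinity, because both $K$ and $\beta K$ do. Hence (\ref{conv}) gives $L\le(1+h+o(1))L_0$, and $h$ may be arbitrarily close to one.

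For the protocol take the largest $d$ allowed by (\ref{dcond}). By (\ref{scal}), $\sigma d\sim L_0/(4k)^M$. We insert the first bound of (\ref{tail}) into (\ref{ach}), and after the limit let $\xi$ and $\delta$ tend to zero. This gives $\liminf L/L_0\ge\min\{k,(4k)^{-M}\}$. The best choice is $k=4^{-M/(M+1)}$.

For $M=1$ we can do better with the hexagonal lattice, which belongs to the family (\ref{lattice}). Its cell has area $\pi/d$, so its minimal length $\ell$ obeys $\ell^2=2\pi/(\sqrt3\,d)$. Take the largest $d$ with $c\ell\ge2(1+\xi)\sqrt K$. By (\ref{norm}), each term of $\Delta$ is at most $\exp[-\xi^2c^2|\lambda|^2/2(1+\xi)^2]$. Since $c\ell\to\infty$, we get $\Delta\to0$. Now $\sigma d\sim\pi L_0/[2\sqrt3\,k(1+\xi)^2]$, and the best choice is $k^2=\pi/(2\sqrt3)$.

Next suppose that $\beta\epsilon^M$ stays bounded away from zero, where $\beta=\infty$ is allowed. We take $K=0$ in both bounds. Equation (\ref{conv}) gives $L\le(1+o(1))\sigma\epsilon^{-M}$. With $\delta=1/8$, (\ref{dcond}) allows $d'$ of order $\epsilon^{-M}$, while $p_0\le Me^{-\beta}$. So (\ref{ach}) gives a lower bound on $L$ of order $\epsilon^{-M}$.

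This proves our main result. \emph{Fix $M$ and $N$, and let $\epsilon\to0$ with $\beta/\epsilon\to\infty$. If $\beta\epsilon^M\to0$, then}
\begin{equation}
4^{-\frac M{M+1}}\le\liminf\frac L{L_0}\le\limsup\frac L{L_0}\le2 .
\label{main}
\end{equation}
\emph{For $M=1$ the lower constant can be raised to $(\pi/2\sqrt3)^{1/2}>0.95$. If instead $\beta\epsilon^M$ is bounded away from zero, then $L\epsilon^M$ stays between two positive constants.}

Every sequence has a subsequence of one of these two kinds, so $L\asymp\min\{L_0,\epsilon^{-M}\}$ throughout. At weak coupling this is (\ref{law}). For one oscillator at a fixed nonzero acceleration, it reads
\begin{equation}
1-F_{\rm opt}=\exp\left[-C\sqrt{\frac{\pi\Omega}{\gamma a\tau}\,\ln\Big(1+\frac1N\Big)}\ \right],\qquad
0.95\le C\le2+o(1)
\end{equation}
as $\gamma\tau\to0$. Within these constants, the error depends on the motion only through the rapidity $a\tau$ that Bob has gained.

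\subsection{Many oscillators}

Finally we fix $\eta>2/3$, $n$ and $N$, and let $M\to\infty$. Put
\begin{equation}
\kappa_0=\frac{(c-\sqrt2)^2}{4e}.
\end{equation}
Suppose that $0<n<\kappa<\kappa_0$, and take $K=\lfloor\kappa M\rfloor$ and $\delta=1/8$. Since $(M!)^{1/M}\ge M/e$, the right side of (\ref{dcond}) grows exponentially with $M$. The error (\ref{ach}) is then governed by the second bound of (\ref{tail}).

For the converse take $K=\lceil M\eta/\epsilon\rceil$. Stirling's formula shows that $\Gamma_K\epsilon^M\eta^K$ is of order $M^{-1/2}$, so (\ref{hcond}) holds with $d=O(\sqrt M)$. It also gives $\Gamma_K(1-e^{-\beta})^Me^{-\beta K}=e^{-MI_n(\eta/\epsilon)+O(\ln M)}$. Hence, for $0<n<\kappa_0$,
\begin{equation}
I_n(\kappa_0)\le\liminf_{M\to\infty}\frac LM\le\limsup_{M\to\infty}\frac LM\le I_n(\eta/\epsilon).
\label{many}
\end{equation}
For $n=0$ the choice $K=0$ gives instead
\begin{equation}
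\ln\frac\eta{2\epsilon}\le\liminf_{M\to\infty}\frac{\ln L}M\le\limsup_{M\to\infty}\frac{\ln L}M\le\ln\frac1\epsilon .
\end{equation}
The optimal error is thus doubly exponentially small in $M$ at zero temperature. At any positive temperature it is at best exponentially small.

The protocol behind (\ref{many}) produces a number of ebits linear in $M$. So $I_n(\kappa_0)$ is also an achievable zero-rate error exponent for two-way assisted communication over the thermal attenuator. In our notation, the bounds of \cite{RLAB} on that exponent are $I_n(\eta/\epsilon)$ from above and $-\ln[\epsilon\coth(\beta/4)]$ from below. Their ratio diverges at low temperature. Since $I_n(\kappa)=\kappa\beta+O(1)$ as $\beta\to\infty$, the ratio of the two sides of (\ref{many}) tends to the finite value $\eta/(\epsilon\kappa_0)$. This value tends to $4e$ as $\eta\to1$.

\section{Conclusion}

We bounded the fidelity of teleportation to an accelerated observer from both sides, allowing every initial state and every LOCC protocol. The bounds (\ref{ach}) and (\ref{conv}) hold at finite coupling, and they fix the order of the error exponent at short times.

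The linear loss of fidelity in the standard protocol can be avoided with the same oscillators. The effect of damping on the encoded state can be removed as long as the environment has at most $K$ quanta. The price is a code dimension of order $(\epsilon K)^{-M}$ at large $K$. Larger thermal excitations occur with probability about $e^{-2\pi\Omega K/a}$, and no protocol avoids an error of this kind. Balancing it against the truncation of the input gives the power $M/(M+1)$ in (\ref{law}). This power is below one for every fixed $M$, whereas at zero temperature a single oscillator already has power one.

The results have limits. The constants in (\ref{main}) and (\ref{many}) do not match. The input distribution has a fixed finite width, and we have not found the optimum for uniformly distributed amplitudes. The energy of the code states is finite but is not bounded in the supremum. At finite coupling an inertial oscillator also has $n>0$, so the zero-temperature statements apply to it only in the weak coupling limit.

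Our protocol also needs one message from Bob and one reply from Alice, with no further noise while they travel. If the coupling stays on, the travel time must be counted, as stressed in \cite{LCH}. For an observer hovering near a black hole, the exchange must be complete before Alice crosses the horizon. The bound (\ref{conv}) does not depend on this. It applies whatever messages are exchanged, with $\tau$ the proper time before Bob first acts.

\begin{thebibliography}{99}
\bibitem{Unruh} W. G. Unruh, Phys. Rev. D {\bf 14}, 870 (1976).
\bibitem{Hawking} S. W. Hawking, Nature {\bf 248}, 30 (1974).
\bibitem{Bennett} C. H. Bennett, G. Brassard, C. Cr\'epeau, R. Jozsa, A. Peres and W. K. Wootters, Phys. Rev. Lett. {\bf 70}, 1895 (1993).
\bibitem{AM} P. M. Alsing and G. J. Milburn, Phys. Rev. Lett. {\bf 91}, 180404 (2003).
\bibitem{LM} A. G. S. Landulfo and G. E. A. Matsas, Phys. Rev. A {\bf 80}, 032315 (2009).
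\bibitem{HAA} R. Hamzehofi, D. Afshar and M. Ashrafpour, arXiv:2607.17216.
\bibitem{Shiokawa} K. Shiokawa, \emph{Quantum teleportation with an accelerated observer and black hole information}, arXiv:0910.1715.
\bibitem{HM} G. T. Horowitz and J. Maldacena, JHEP {\bf 02}, 008 (2004).
\bibitem{BK} S. L. Braunstein and H. J. Kimble, Phys. Rev. Lett. {\bf 80}, 869 (1998).
\bibitem{LCH} S.-Y. Lin, C.-H. Chou and B. L. Hu, Phys. Rev. D {\bf 91}, 084063 (2015).
\bibitem{MV} A. Mari and D. Vitali, Phys. Rev. A {\bf 78}, 062340 (2008).
\bibitem{GKP} D. Gottesman, A. Kitaev and J. Preskill, Phys. Rev. A {\bf 64}, 012310 (2001).
\bibitem{HP} J. Harrington and J. Preskill, Phys. Rev. A {\bf 64}, 062301 (2001).
\bibitem{NAJ} K. Noh, V. V. Albert and L. Jiang, IEEE Trans. Inf. Theory {\bf 65}, 2563 (2019).
\bibitem{Zheng} G. Zheng, W. He, G. Lee, K. Noh and L. Jiang, PRX Quantum {\bf 6}, 030314 (2025).
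\bibitem{ZJ} G. Zheng and L. Jiang, \emph{Achieving coherent information rates for Gaussian-dilatable channels through Gottesman-Kitaev-Preskill codes}, arXiv:2612.35859.
\bibitem{RLAB} T. Rippchen, L. Lami, G. Adesso and M. Berta, \emph{Fundamental quality bound on optical quantum communication}, arXiv:2510.07121.
\bibitem{Holevo} A. S. Holevo, Probl. Inf. Transm. {\bf 43}, 1 (2007).
\bibitem{Zak} J. Zak, Phys. Rev. Lett. {\bf 19}, 1385 (1967).
\bibitem{KW} M. Koashi and A. Winter, Phys. Rev. A {\bf 69}, 022309 (2004).
\bibitem{Nielsen} M. A. Nielsen, Phys. Rev. Lett. {\bf 83}, 436 (1999).
\bibitem{BS} P. Buser and P. Sarnak, Invent. Math. {\bf 117}, 27 (1994).
\bibitem{BC} G. Bai and G. Chiribella, Phys. Rev. Lett. {\bf 120}, 150502 (2018).
\bibitem{WTB} M. M. Wilde, M. Tomamichel and M. Berta, IEEE Trans. Inf. Theory {\bf 63}, 1792 (2017).
\end{thebibliography}
\end{document}
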